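\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\Rules}{\mathsf{R}}
\newcommand{\game}{\mathcal{G}}
\newcommand{\hearts}{\heartsuit}
\newcommand{\size}{\mathrm{size}}

\title{Optimal-Size Tableaux for the Full Coalgebraic $\mu$-Calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
C\^irstea, Kupke and Pattinson proved their tableau calculus for the coalgebraic $\mu$-calculus sound and complete for guarded formulas, and conjectured that guardedness is unnecessary. We prove this conjecture and determine the worst-case size of closed tableaux. Every unsatisfiable sequent with closure size $n$ and $k$ odd priorities has a closed tableau with $(O(nk))^n$ nodes. This is $2^{O(n\log n)}$ for all alternation depths, whereas the known game constructions give $2^{O(n^2\log n)}$. For every $k\le n$ we prove a lower bound of $(nk)^{(1-o(1))n}$ nodes, which holds already for guarded formulas of the modal $\mu$-calculus. The worst case over all alternation depths is therefore $n^{(2+o(1))n}$. Under the Exponential Time Hypothesis, the running time of generic decision procedures cannot be reduced to the size of these tableaux.
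\end{abstract}

\section{Introduction}

The coalgebraic $\mu$-calculus adds least and greatest fixpoints to an arbitrary monotone coalgebraic modal logic. Its instances include the modal, monotone, graded, probabilistic and coalitional $\mu$-calculi. C\^irstea, Kupke and Pattinson~\cite{CKP} gave one tableau calculus for all of them, with the modal rules as a parameter. Their main theorem says that a clean, \emph{guarded} sequent is unsatisfiable exactly when it has a closed tableau, and that an associated parity game decides this in exponential time if the rules are tractable. They conjectured that the calculus is also sound and complete for unguarded sequents and yields the same time bound. The time bound has since been obtained by a method that dispenses with modal tableau rules~\cite{HS24}, which leaves open the conjecture about the calculus.

We prove the conjecture, and show that the condition it needs on the modal rules is also necessary. We then determine how large closed tableaux have to be. Let $n$ be the size of the closure of the root sequent and $k\le n$ the number of odd priorities, which measures alternation depth. Strategies in the parity game yield closed tableaux with $2^{O(nk\log n)}$ nodes, hence $2^{O(n^2\log n)}$ in general. We know of no better bound in the literature, even for the modal $\mu$-calculus. We show that the worst-case number of nodes in a smallest closed tableau lies between
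\[
\Bigl(\frac{nk}{C\log^2(2k)}\Bigr)^{n}\qquad\text{and}\qquad \bigl(65\,n(k+1)\bigr)^{n}
\]
for an absolute constant $C$. The upper bound holds for every coalgebraic $\mu$-calculus and every sequent (Theorem~\ref{thm:main}). The lower bound holds for guarded sequents of the modal $\mu$-calculus of length at most $n$ (Theorem~\ref{thm:lower}). Thus alternation depth enters the base of the exponential and not the exponent. In particular, satisfiability in the modal $\mu$-calculus is decidable in space $2^{O(n\log n)}$ whatever the alternation depth. We also show that the corresponding generic bound on deterministic time would contradict the Exponential Time Hypothesis (ETH).

The difficulty with unguarded formulas is that decomposing a sequent need not terminate, so there may be no sequent consisting only of literals and modal formulas from which to build a state. We let the decomposition run forever, and use this infinite play to resolve disjunctions in the model-checking game. To define successor states, we cut the play at a stage where every way of reaching a modal formula, together with the largest priority met on the way, has already occurred. For the upper bound on size we detect bad traces by a Rabin automaton instead of a parity automaton. This suffices because only the refuting player needs a positional strategy. For the lower bound we construct games in which that player must remember both a permutation and a priority for each of almost $n$ formulas.

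\medskip\noindent\textbf{Related Work.}
The calculus, the tableau game, the soundness argument and the use of one-step completeness to build coalgebras are from~\cite{CKP}, which builds on~\cite{NW96}. Hausmann and Schr\"oder~\cite{HS24} prove an \textsc{Exptime} bound for unguarded formulas from an assumption on one-step satisfiability. Their hypothesis is weaker than tractability of rules, and we do not claim \textsc{Exptime} membership itself as new. For the relational $\mu$-calculus, Friedmann and Lange~\cite{FL13} handle unguarded formulas with a modified unfolding rule, and Afshari, Leigh and Men\'endez Turata~\cite{ALM} prove completeness of an ill-founded sequent calculus through normal forms and admissibility of cut. Summarising part of a play by its largest priority is a familiar device from two-way automata~\cite{Var98}.

Our Rabin automaton is a variant of the nested history tree construction of Schewe and Varghese~\cite{SV14}, and is also close to the annotated tableaux of~\cite{Jun09,Sti14}. We prove it correct and count its states because we need an explicit bound. The lower bounds for determinisation in~\cite{CZ09,SV14} concern automata over large alphabets and do not bound the tableaux of short formulas. The permutation part of our lower bound is in the spirit of the factorial memory bounds of~\cite{DJW97}. Our ETH reduction extends that of Casares et al.~\cite{CPPST} from one linear order to many.

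\section{The Coalgebraic $\mu$-Calculus}

Fix a set $\Lambda$ of modal operators with finite arities, closed under duals $\hearts\mapsto\overline\hearts$. Formulas are given by
\[
A,B::= q\mid\bar q\mid X\mid A\lor B\mid A\land B\mid \hearts(A_1,\dots,A_a)\mid\mu X.A\mid\nu X.A,
\]
where propositional variables $q$ and fixpoint variables $X$ are kept apart. The negation $\bar A$ is obtained by dualising all literals, connectives, operators and binders. A \emph{sequent} is a finite set of formulas without free fixpoint variables, read conjunctively. Literals and formulas $\hearts(A_1,\dots,A_a)$ are \emph{atomic}. A sequent is \emph{guarded} if a modal operator separates every fixpoint variable from its binder, and \emph{clean} if no variable is bound twice. We assume neither. The \emph{length} of a sequent is the number of nodes in its syntax trees. Logarithms are binary.

Fix a functor $T$ on sets and, for each $a$-ary $\hearts$, monotone maps $\sem\hearts_W:\Pow(W)^a\to\Pow(TW)$ that are natural in $W$ and respect duals. A \emph{model} consists of a set $W$, a map $\gamma:W\to TW$ and a valuation of the propositional variables. A state $w$ satisfies $\hearts(A_1,\dots,A_a)$ if $\gamma(w)\in\sem\hearts_W(\sem{A_1},\dots,\sem{A_a})$. The remaining clauses are standard. The modal $\mu$-calculus is the case $T=\Pow$, $\Lambda=\{\Box,\Diamond\}$.

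Write $A\to B$ if $B$ is a conjunct, disjunct or modal argument of $A$, or if $A=\eta X.A'$ with $\eta\in\{\mu,\nu\}$ and $B=A'[X:=A]$. The \emph{closure} $\Cl(\Gamma)$ is the set of formulas reachable from $\Gamma$ along $\to$. Its size is at most the length of $\Gamma$. On every infinite $\to$-sequence there is a unique shortest fixpoint formula that occurs infinitely often (see~\cite{KMV}). We speak of a \emph{$\mu$-sequence} if it is a $\mu$-formula. For clean $\Gamma$, this means that the outermost variable unfolded infinitely often is bound by $\mu$.

\begin{defi}
A \emph{parity map of index $k$} is a map $\Omega:\Cl(\Gamma)\to\{0,\dots,2k\}$, zero outside the fixpoint formulas, such that an infinite sequence $A_0\to A_1\to\cdots$ in $\Cl(\Gamma)$ is a $\mu$-sequence iff $\limsup_j\Omega(A_j)$ is odd.
\end{defi}

There is always one with $k\le|\Cl(\Gamma)|$. Indeed, if $i$ is the number of $\mu$-formulas in the closure that are at least as long as $A$, put $\Omega(A)=2i-1$ for a $\mu$-formula $A$ and $\Omega(A)=2i$ for a $\nu$-formula. One can also take $k$ linear in the alternation depth~\cite{KMV}. From now on $\Gamma$ is a sequent, $n=|\Cl(\Gamma)|$, and $\Omega$ is a parity map of index $k$ with $1\le k\le n$.

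\section{The Model-Checking Game}

Our games are played by $\exists$ and $\forall$, and a player who cannot move loses. In a parity game, $\forall$ wins an infinite play iff the largest priority seen infinitely often is odd. Parity games are determined, and each player has a positional strategy that wins from the whole of that player's winning region~\cite{EJ91}.

The \emph{model-checking game} on a model has positions $(A,w)$ with $A\in\Cl(\Gamma)$ and $w\in W$, of priority $\Omega(A)$. If $A$ is a literal, $\exists$ wins iff it holds at $w$. Disjuncts are chosen by $\exists$, conjuncts are chosen by $\forall$, and fixpoint formulas are unfolded, all without changing $w$. At $(\hearts(A_1,\dots,A_a),w)$, player $\exists$ chooses sets $U_1,\dots,U_a$ with $\gamma(w)\in\sem\hearts_W(U_1,\dots,U_a)$. Then $\forall$ moves to some $(A_i,w')$ with $w'\in U_i$. The intermediate position has priority $0$.

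\begin{fact}\label{fact:mc}
Player $\exists$ wins from $(A,w)$ iff $w$ satisfies $A$.
\end{fact}

This is proved without guardedness in \cite[Section~3]{HS24}, following~\cite{Ven06}. Cleanliness is immaterial, since renaming bound variables changes neither the tree of plays nor their winners.

\section{Tableaux for the Coalgebraic $\mu$-Calculus}

A \emph{one-step sequent} $\Theta$ is a finite set of formulas $\hearts(q_1,\dots,q_a)$ in which no variable occurs twice. A \emph{one-step rule} has the form $\Theta_0/\Theta_1\cdots\Theta_s$ with $s\ge0$, where $\Theta_0$ is a one-step sequent and $\Theta_1,\dots,\Theta_s$ are sets of its variables. Let $\tau$ map variables to subsets of a set $W$. For a set $Q$ of variables and a one-step sequent $\Theta$, put
\[
\sem{Q}_\tau=\bigcap_{q\in Q}\tau(q)\subseteq W,\qquad
\sem{\Theta}_\tau=\bigcap_{\hearts(q_1,\dots,q_a)\in\Theta}\sem\hearts_W(\tau(q_1),\dots,\tau(q_a))\subseteq TW.
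\]

\begin{defi}\label{def:rules}
A set $\Rules$ of one-step rules is \emph{sound} if, for each of its rules and each $\tau$, $\sem{\Theta_0}_\tau\ne\emptyset$ implies $\sem{\Theta_i}_\tau\ne\emptyset$ for some $i\ge1$. It is \emph{complete} if the following holds whenever $W\ne\emptyset$, $\Theta$ is a one-step sequent without a complementary pair, and $\sem\Theta_\tau=\emptyset$. There are a rule in $\Rules$ and an injective renaming $\rho$ of its variables such that $\Theta_0\rho\subseteq\Theta$ and $\sem{\Theta_i\rho}_\tau=\emptyset$ for all $i\geq1$.
\end{defi}

Completeness in this sense is the property that \cite[Section~5]{CKP} derives from one-step tableau completeness and closure under contraction. The set of all sound rules is always complete \cite[Proposition~4.7]{CKP}, so our completeness and size theorems apply to every monotone coalgebraic logic. (For graded modal logic one should use that set, since the rule schema proposed in~\cite{CKP} has turned out to be incomplete; see~\cite{HS24}.) For the modal $\mu$-calculus we use the usual rules
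\[
(K)\qquad \Diamond q_0,\Box q_1,\dots,\Box q_a\;/\;q_0,q_1,\dots,q_a .
\]

We recall the calculus of~\cite{CKP}. With each conclusion of a rule applied to a sequent $\Delta$ we associate a \emph{tile}. This is a set of triples $(A,p,B)$, saying that $A\in\Delta$ becomes $B$ and collects priority $p$.

\begin{defi}
The \emph{rule applications} to $\Delta\subseteq\Cl(\Gamma)$ are the following.
\begin{itemize}
\item \emph{Local rules.} Choose a non-atomic \emph{principal} formula $A\in\Delta$. The conclusions are the sequents $(\Delta\setminus\{A\})\cup S$. For a conjunction, $S$ consists of both conjuncts. For a fixpoint formula, $S$ consists of its unfolding. For a disjunction there is one conclusion for each disjunct $B$, with $S=\{B\}$. The tile consists of the triples $(A,\Omega(A),B)$ for $B\in S$ and the \emph{idle} triples $(B,0,B)$ for $B\in\Delta\setminus\{A\}$.
\item \emph{Modal rules.} Choose $\Theta_0/\Theta_1\cdots\Theta_s\in\Rules$ and a substitution $\sigma$ with $\Theta_0\sigma\subseteq\Delta$ and $|\Theta_0\sigma|=|\Theta_0|$. The $i$-th conclusion is $\Theta_i\sigma$. Its tile consists of the triples $(M\sigma,0,\sigma(q))$ with $M\in\Theta_0$ and $q\in\Theta_i$ occurring in $M$.
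\item \emph{Axiom.} If $\Delta$ contains some $A$ and $\bar A$, there is an application with no conclusion.
\end{itemize}
\end{defi}

A conclusion is the set of last components of its tile. We identify applications with the same set of tiles, so that there are finitely many. A \emph{trace} along a sequence of tiles $t_0t_1\cdots$ is a sequence of triples $(A_j,p_j,A_{j+1})\in t_j$. It is \emph{bad} if it is infinite and $\limsup_jp_j$ is odd. Every formula in a conclusion has a predecessor, so traces can always be extended backwards.

\begin{defi}
A \emph{closed tableau} for $\Gamma$ is a finite graph with a root labelled $\Gamma$, in which every node carries a sequent and a rule application to it. For each tile of that application, the node has one outgoing edge, which leads to a node labelled with the corresponding conclusion. Every infinite path from the root must have a bad trace.
\end{defi}

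\begin{rem}\label{rem:reading}
We have made two points of \cite[Section~4]{CKP} precise. First, edges record which conclusion they belong to, as the correspondence between tableaux and strategies there requires. Second, a fixpoint formula contributes its priority only when it is unfolded. This is the condition described in words in~\cite{CKP}, but the formal definition there also counts idle occurrences. The two agree on guarded sequents, where no infinite trace is eventually idle. On unguarded sequents, counting idle occurrences would be unsound: the satisfiable sequent $\{\nu X.X,\ \mu Y.(q\lor\Box Y)\}$ would be refuted by a loop that unfolds only $\nu X.X$.
\end{rem}

\begin{thm}\label{thm:sound}
If $\Rules$ is sound and $\Gamma$ is satisfiable, then $\Gamma$ has no closed tableau.
\end{thm}
\begin{proof}
Suppose it has one. Take a model of $\Gamma$ and a positional strategy $g$ that wins the model-checking game from every true position. We construct a path from the root, together with states $w_j$ that satisfy the sequents on it. The axiom cannot occur on such a path.

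At a local rule we keep the state, and at a disjunction we follow $g$. At a modal rule, $g$ chooses sets $U_1,\dots,U_a$ at $(M\sigma,w_j)$ for each $M=\hearts(q_1,\dots,q_a)\in\Theta_0$. Put $\tau(q_i)=U_i$. Then $\gamma(w_j)\in\sem{\Theta_0}_\tau$, so by soundness some $\sem{\Theta_i}_\tau$ has an element $w_{j+1}$. We continue with the $i$-th conclusion and this state. For $q\in\Theta_i$ occurring in $M$, the position $(\sigma(q),w_{j+1})$ is a legal reply to $g$ at $(M\sigma,w_j)$, and hence is true.

The path is infinite, so it has a bad trace. Deleting the idle triples of this trace leaves an infinite play that follows $g$ and is won by $\forall$, a contradiction.
\end{proof}

\section{The Tableau Game}

Starting from $\Gamma$, player $\forall$ repeatedly chooses a rule application and $\exists$ chooses one of its tiles. An infinite play is won by $\forall$ iff it has a bad trace. A nondeterministic B\"uchi automaton with $O(nk)$ states recognises this condition by guessing the trace and its dominant priority. By~\cite{Pit07}, so does a deterministic parity automaton with $2^{O(nk\log n)}$ states and $O(nk)$ priorities. As in~\cite{CKP}, the \emph{tableau game} $\game_\Gamma$ is the parity game obtained by running this automaton alongside the play. Any other deterministic automaton for the same condition gives a game with the same winner.

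We first turn a winning strategy of $\exists$ into a model. Assume that $\Rules$ is complete, and let $f$ be a positional winning strategy for $\exists$. Let $W$ be the set of positions of $\forall$ that occur in plays following $f$, and write $\Delta_w$ for the sequent of $w\in W$. No play that starts in $W$ and follows $f$ has a bad trace. No $\Delta_w$ contains a complementary pair, as $\forall$ would otherwise win by the axiom.

\begin{defi}
The \emph{local play} $\lambda_w$ starts at $w\in W$ and follows $f$. In it, $\forall$ uses only local rules, and always chooses as principal a non-atomic formula that has been idle for longest. It ends if all formulas are atomic, and may be infinite. An \emph{exit} of $w$ is a triple $(A,p,M)$ such that $A\in\Delta_w$, $M$ is atomic, and some finite trace along $\lambda_w$ leads from $A$ at stage $0$ to $M$ with largest priority $p$. The empty trace has largest priority $0$.
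\end{defi}

Each non-atomic formula at any stage of $\lambda_w$ is principal at that stage or later. Note that $f$ may choose different disjuncts when the same disjunction recurs, so $\lambda_w$ does not give a single choice for each disjunction.

\begin{lem}\label{lem:cut}
There is a stage of $\lambda_w$, with position $w^*$, such that every exit of $w$ is witnessed by a trace ending at that stage.
\end{lem}
\begin{proof}
There are finitely many exits. Local rules never remove atomic formulas, so a witnessing trace extends by idle triples to every later stage.
\end{proof}

Fix such a stage for each $w$. For $M=\hearts(B_1,\dots,B_a)\in\Delta_{w^*}$, let $U(w,M,i)$ be the set of all $w'\in W$ such that $f$ answers some modal rule application at $w^*$ by a tile that contains $(M,0,B_i)$ and leads to $w'$.

\begin{lem}\label{lem:coalg}
There is $\gamma:W\to TW$ such that $\gamma(w)\in\sem\hearts_W(U(w,M,1),\dots,U(w,M,a))$ for all $w\in W$ and all $M=\hearts(B_1,\dots,B_a)\in\Delta_{w^*}$.
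\end{lem}
\begin{proof}
Fix $w$. Form a one-step sequent $\Theta$ from the modal formulas $M\in\Delta_{w^*}$ by replacing the $i$-th argument of $M$ with a fresh variable $q_{M,i}$. Let $\sigma$ undo this replacement, and put $\tau(q_{M,i})=U(w,M,i)$. We need $\sem\Theta_\tau\ne\emptyset$.

Otherwise, Definition~\ref{def:rules} gives a rule and a renaming $\rho$. Player $\forall$ may apply this rule at $w^*$, with $\rho$ followed by $\sigma$ as the substitution. Since $f$ is winning, it answers with the tile of some conclusion $\Theta_j\rho\sigma$, leading to some $w'\in W$. For each $q_{M,i}\in\Theta_j\rho$ this tile contains $(M,0,B_i)$, so $w'\in\tau(q_{M,i})$. Hence $w'\in\sem{\Theta_j\rho}_\tau$, a contradiction.
\end{proof}

\begin{thm}\label{thm:model}
If $\Rules$ is complete and $\exists$ wins $\game_\Gamma$, then $\Gamma$ is satisfiable.
\end{thm}
\begin{proof}
Take $(W,\gamma)$ as above, and make $q$ true at $w$ iff $q\in\Delta_{w^*}$. All literals in $\Delta_{w^*}$ are then true at $w$. We describe a winning strategy for $\exists$ in the model-checking game from any position $(A,w)$ with $A\in\Delta_w$. By Fact~\ref{fact:mc}, this proves the theorem.

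Until an atomic formula is reached, $\exists$ keeps a pointer to a stage of $\lambda_w$ whose sequent contains the current formula, starting at stage $0$. At a non-atomic formula $B$, she advances the pointer to the next stage at which $B$ is principal, possibly the current one. If $B$ is a disjunction, she chooses the disjunct that $f$ chose there. In all cases the next formula of the play belongs to the following stage, and she moves the pointer there. The pointer is allowed to pass $w^*$.

Up to idle triples, this phase of the play is a trace along $\lambda_w$. If the phase is infinite, $\exists$ wins, since that trace is not bad. Otherwise it ends at an atomic formula $M$, with some largest priority $p$. Then $(A,p,M)$ is an exit, so $M\in\Delta_{w^*}$. If $M$ is a literal, she wins. If $M=\hearts(B_1,\dots,B_a)$, she plays the sets $U(w,M,i)$, which is legal by Lemma~\ref{lem:coalg}. Any reply $(B_i,w')$ has $B_i\in\Delta_{w'}$, and a new phase begins.

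Consider a play with infinitely many phases. Let the $j$-th lead from $(A_j,w_j)$ to $(M_j,w_j)$ with largest priority $p_j$. In $\game_\Gamma$, follow $\lambda_{w_j}$ up to the chosen stage, and then make a modal move from $w_j^*$ to $w_{j+1}$ whose tile contains $(M_j,0,A_{j+1})$. Concatenating these pieces gives a play that follows $f$. By Lemma~\ref{lem:cut}, its $j$-th piece carries a trace from $A_j$ to $A_{j+1}$ with largest priority $p_j$. The concatenated trace is not bad. So $\limsup_jp_j$ is even, and $\exists$ wins.
\end{proof}

We now turn a winning strategy of $\forall$ into a small tableau. For this we use the following variant of nested history trees~\cite{SV14}.

\begin{defi}
A \emph{level tree} for $\Delta$ is a finite ordered tree whose nodes have levels, subject to these conditions.
\begin{enumerate}
\item The root has level $k+1$, and all other nodes have levels in $\{0,\dots,k\}$. A child of a node of level $h$ has level $h$ or $h-1$, and children of level $h$ come first.
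\item The non-root leaves are exactly the nodes of level $0$, and are labelled bijectively by $\Delta$.
\item No node is \emph{full}, where a node is full if it has children and all of them have its own level.
\end{enumerate}
\end{defi}

To \emph{attach an $h$-chain for $B$} at a node $x$ is to add a path of fresh nodes of levels $h,h-1,\dots,0$ below $x$, with its leaf labelled $B$. The new child of $x$ is placed last among the children of its level. Thus siblings of equal level are ordered by age. The initial tree has a $k$-chain at the root for each $A\in\Gamma$. A tile acts on a level tree in three steps.
\begin{enumerate}
\item For each triple $(A,p,B)$, in a fixed order, take the last node on the old branch of $A$ whose level exceeds $\lfloor p/2\rfloor$. This node has level $\lfloor p/2\rfloor+1$. Attach a $\lceil p/2\rceil$-chain for $B$ there.
\item For each $B$ in the conclusion, keep the leftmost new leaf labelled $B$. Delete all other leaves, and all non-root nodes with no kept leaf below them.
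\item For each full node $x$ without a full proper ancestor, of level $h$ say, delete its proper descendants. Attach an $(h-1)$-chain at $x$ for each formula that was below $x$, from left to right. We say that $x$ \emph{flashes}.
\end{enumerate}
The result is a level tree for the conclusion.

\begin{lem}\label{lem:flash}
An infinite play has a bad trace iff some node is never deleted and flashes infinitely often.
\end{lem}
\begin{proof}
Let $x$ be such a node, of level $h$. At each time, the \emph{parent triple} of a formula $B$ is the triple $(A,p,B)$ that produced its kept leaf. If $x$ was already present and $B$ is below $x$, then $A$ was below $x$ and $p\le 2h-1$. By K\"onig's lemma there is an infinite trace of parent triples that eventually stays below $x$. Suppose that it collects $2h-1$ only finitely often. Just after a sufficiently late flash of $x$, its branch leaves $x$ through a child of level $h-1$. Triples with $p\le 2h-2$ preserve this, because they either retain that child or attach an $(h-1)$-chain at $x$. So $x$ is never full again, a contradiction. The trace is therefore bad.

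Conversely, let $(A_j,p_j,A_{j+1})_j$ be a trace with $\limsup_jp_j=2h-1$. Call a node \emph{stable} if it lies on the branch of $A_j$ for all large $j$. The root is stable. Branches have length at most $n+k+1$, since an edge that keeps the level starts at a node with another child. So there is a deepest stable node $x$ of level at least $h$.

Suppose that $x$ flashes only finitely often. For large $j$, let $y_j$ be the child of $x$ on the branch of $A_j$. As $p_j\le2h-1$, the branch created for $(A_j,p_j,A_{j+1})$ in step~1 passes through $x$, and through some child $y_j'$ of $x$. By step~2, $y_{j+1}$ equals $y_j'$ or lies to its left. If $y_j$ has level at least $h$, then $y_j'=y_j$. If $y_j$ has level below $h$ and $p_j=2h-1$, then $y_j'$ has level $h$. Hence, from some time on, $y_j$ has level at least $h$ and moves only to the left. Such a move either raises the level, which happens at most once, or goes to an older node. So $y_j$ is eventually constant, contradicting the choice of $x$.
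\end{proof}

\begin{lem}\label{lem:count}
Up to isomorphism, there are at most $(65n(k+1))^n$ level trees for subsets of $\Cl(\Gamma)$.
\end{lem}
\begin{proof}
Consider a tree with $m\ge1$ labelled leaves. Its leaves and its nodes with at least two children form an ordered tree, the \emph{skeleton}, with at most $2m-1$ nodes. There are at most $16^m$ such skeletons, $n^m$ labellings of the leaves, and $(k+1)^m$ assignments of levels to the inner nodes. For each skeleton edge, record whether the first edge of the corresponding path keeps the level. This gives at most $4^m$ possibilities. These data determine the tree, because an edge from a node with only one child lowers the level by one. The total is at most $\sum_{m=0}^n(64n(k+1))^m\le(65n(k+1))^n$.
\end{proof}

\begin{thm}\label{thm:small}
If $\forall$ wins $\game_\Gamma$, then $\Gamma$ has a closed tableau with at most $(65n(k+1))^n$ nodes.
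\end{thm}
\begin{proof}
The \emph{address} of a node lists, for each non-root node on the path to it, its level and its number of older siblings of that level. These numbers never increase, so a node that is never deleted eventually keeps its address. For an address $u$, let $E_u$ be the set of transitions in which the node at $u$ flashes. Let $F_u$ be the set of transitions in which no node has address $u$ both before and after. By Lemma~\ref{lem:flash}, a play has a bad trace iff, for some $u$, it meets $E_u$ infinitely often and $F_u$ finitely often. Isomorphism classes of level trees thus form a deterministic Rabin automaton for the winning condition of $\forall$.

Run this automaton in place of the parity automaton. The positions where $\forall$ chooses are just the level trees, as a tree determines its sequent. In a finite game, a player who can enforce a Rabin condition can do so positionally~\cite{EJ99}. Take such a strategy for $\forall$. The trees reachable under it, with the applications it chooses, form a closed tableau. Lemma~\ref{lem:count} bounds its size.
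\end{proof}

Theorems~\ref{thm:sound}, \ref{thm:model} and~\ref{thm:small}, with determinacy, give our main result.

\begin{thm}\label{thm:main}
Let $\Rules$ be sound and complete. Let $\Gamma$ be any sequent, with closure size $n$ and a parity map of index $k$. The following are equivalent.
\begin{enumerate}
\item $\Gamma$ is unsatisfiable.
\item $\forall$ wins $\game_\Gamma$.
\item $\Gamma$ has a closed tableau.
\item $\Gamma$ has a closed tableau with at most $(65n(k+1))^n$ nodes.
\end{enumerate}
\end{thm}

The completeness hypothesis cannot be weakened.

\begin{prop}
Suppose that $T1\neq\emptyset$, that $\Rules$ is sound, and that every unsatisfiable fixpoint-free sequent has a closed tableau. Then $\Rules$ is complete.
\end{prop}
\begin{proof}
Let $W$, $\Theta$ and $\tau$ be as in Definition~\ref{def:rules}. For each variable $q$ of $\Theta$, put $\sigma(q)=q\land J$. Here $J$ is a propositional formula saying that the set $Q$ of true variables of $\Theta$ has $\sem Q_\tau\ne\emptyset$. Every model admits a map $g$ into $W$ with $\sem{\sigma(q)}\subseteq g^{-1}(\tau(q))$ for all $q$. By monotonicity and naturality, a state satisfying $\Theta\sigma$ would therefore yield an element of $\sem\Theta_\tau$. So $\Theta\sigma$ is unsatisfiable.

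This sequent has no complementary pair, so its closed tableau begins with a modal rule. The substitution used has the form $\rho$ followed by $\sigma$, where $\rho$ is an injective renaming and $\Theta_0\rho\subseteq\Theta$. Each conclusion $\Theta_i\rho\sigma$ has a closed tableau and is thus unsatisfiable. If $\sem{\Theta_i\rho}_\tau$ were nonempty, a one-state model in which exactly the variables in $\Theta_i\rho$ are true would satisfy it.
\end{proof}

\section{The Size of Closed Tableaux}

In this section we work in the modal $\mu$-calculus with the rules $(K)$, and show that the size bound of Theorem~\ref{thm:main} is nearly attained.

A \emph{register game} is a finite turn-based game whose moves issue instructions to $r$ registers. An instruction swaps the contents of two registers, copies the content of one register over that of another, or \emph{marks} a register with a priority in $\{0,\dots,2k\}$. A \emph{thread} follows a content through time. It moves with swaps, may follow either copy of a copied content, and ends when the content is overwritten. It collects the marks given to its register, and priority $0$ at all other instructions. Player $\forall$ wins iff on some infinite thread the largest priority collected infinitely often is odd.

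Let $r=mb$, and divide the registers into blocks $1,\dots,m$ of size $b$. Let $V$ be a largest set of vectors in $\{0,\dots,k-1\}^b$ that all have the same sum. Then $|V|\ge k^{b-1}/b$, and $V$ is closed under permuting coordinates. For distinct $u,v\in V$ there is an $i$ with $u_i<v_i$.

\begin{defi}
The register game $\mathcal H(m,b,k)$ repeats the following round.
\begin{enumerate}
\item $\exists$ permutes the contents of the registers.
\item $\forall$ permutes the contents of the registers.
\item $\exists$ selects a block $\beta$.
\item $\forall$ chooses $u\in V$, and the $i$-th register of block $\beta$ is marked $2u_i+1$ for each $i$.
\item $\exists$ chooses a register of block $\beta$, whose content is the \emph{survivor}. It is copied to all other registers of blocks $\beta,\dots,m$. Then all registers of blocks above $\beta$ are marked $2k$.
\item $\exists$ chooses $v\in V$, and the $i$-th register of block $\beta$ is marked $2v_i$ for each $i$.
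\end{enumerate}
\end{defi}

Given a strategy of $\forall$ and a history ending with step~1, his \emph{response} is the tuple $(\pi,u^1,\dots,u^m)$. Here $\pi$ is the permutation he plays next, and $u^\beta$ is the vector he then plays if $\exists$ selects $\beta$.

\begin{lem}\label{lem:memory}
Player $\forall$ wins $\mathcal H(m,b,k)$, and every winning strategy has at least $r!\,|V|^m/(b!)^m$ different responses.
\end{lem}
\begin{proof}
To win, $\forall$ undoes each permutation, and in step~4 repeats the vector that $\exists$ last chose for the selected block, if there is one. Let $\beta$ be the least block selected infinitely often. Eventually each survivor of a round selecting $\beta$ descends from the previous such survivor, and has collected only marks $2v_i$ and $2v_i+1$ in between. These survivors lie on a winning thread.

Now fix any winning strategy; all histories below follow it. The \emph{value} of a content is the number $v_i$ from the last mark $2v_i$ that it or its ancestors received in a step~6, or $0$ if there is none. At a history ending with step~1, call $\forall$ \emph{$\beta$-correct} if
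\begin{itemize}
\item[(a)] $\pi$ returns to block $\beta$, in some order, the contents it held at the start of the round, and
\item[(b)] $u^\beta$ lists their values in that order.
\end{itemize}
A \emph{$\beta$-point} is a history $z$ ending with step~5 of a round that selects $\beta$. A \emph{$(z,v)$-continuation} extends $z$ by the choice $v$ in step~6, then by zero or more rounds selecting blocks above $\beta$, and then by a step~1. Call $z$ \emph{secure} if, for all $v\in V$, $\forall$ is $\beta$-correct at all $(z,v)$-continuations.

A \emph{secure sequence} is a sequence $z_1,v^1,\dots,z_j,v^j$ in which each $z_\beta$ is a secure $\beta$-point, and $z_{\beta+1}$ extends $z_\beta v^\beta$ with only blocks above $\beta$ selected in between.

\emph{Claim.} Every secure sequence of length $\beta-1<m$ can be extended by a secure $\beta$-point.

Call a history \emph{admissible} if it extends $z_{\beta-1}v^{\beta-1}$ (the empty history if $\beta=1$) and selects only blocks $\ge\beta$ after that. In these further rounds, each block below $\beta$ gets its own contents back, by security, and they are neither marked nor copied. Admissible $\beta$-points exist. Suppose that none is secure.

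From an admissible $\beta$-point $z$, let $\exists$ play some $v$ and a shortest $(z,v)$-continuation at which $\forall$ is not $\beta$-correct. He is $\beta$-correct in the earlier rounds of this continuation. So at the start of its last round, block $\beta$ holds the copies of the survivor of $z$ that were marked $2v_1,\dots,2v_b$, and these have received no other marks since $z$. All contents of higher blocks descend from copies of that survivor that were marked $2k$. Now $\exists$ selects $\beta$.

If (a) fails, block $\beta$ has received a content from a higher block, and she makes it the survivor. The largest priority between the old and the new survivor is then $2k$. If (a) holds and (b) fails, the values in block $\beta$ form a vector $v'\in V$ different from $u^\beta$. She chooses a register $i$ with $u^\beta_i<v'_i$, and the largest priority between the survivors is $2v'_i$. In both cases this priority is even, and she has reached another admissible $\beta$-point.

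Repeating this gives an infinite play. An infinite thread in it either eventually stays with a block below $\beta$ and collects only $0$, or passes through all these survivors. So $\forall$ loses, a contradiction. This proves the claim.

Let $\kappa$ assign to each register a pair $(\beta,j)$, such that each $\beta$ is used exactly $b$ times and the associated numbers $j$ form a vector $v^\beta\in V$. There are $r!\,|V|^m/(b!)^m$ such maps. By the claim, there is a secure sequence with the vectors $v^1,\dots,v^m$. After $z_mv^m$, the values in each block $\beta$ are those of $v^\beta$, up to order. So $\exists$ can permute the contents in such a way that each register $i$ with $\kappa(i)=(\beta,j)$ receives a content of value $j$ from block $\beta$. The resulting history is a $(z_\beta,v^\beta)$-continuation for every $\beta$. Hence $\forall$ is $\beta$-correct for every $\beta$, and his response determines $\kappa$.
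\end{proof}

To encode register games at the cost of one symbol per register, we keep the registers in a cyclic queue of length $r$ and add one buffer. Each \emph{tick} is governed by two bits $s,t$ and a priority $p$. The front content is removed from the queue. If $s=1$ it is appended at the back, and otherwise a copy of the buffer is appended. The appended content is marked $p$. If $t=1$, the removed content then overwrites the buffer.

The setting $(s,t,p)=(1,0,0)$ merely rotates the queue. The settings $(s,t)=(1,1)$, $(0,0)$ and $(0,1)$ load, store and exchange the buffer. So each instruction can be carried out within three rotations, loading the buffer before it is read. The only additional infinite threads are those that remain in the buffer, and they collect only $0$.

A \emph{controller} for a register game has state bits $x=(x_1,\dots,x_\ell)$ and receives one input bit $c$ per tick. A pair $(x,c)$ is a \emph{configuration}. The next state is given by propositional formulas $y_1,\dots,y_\ell$ in $x$ and $c$. Among the state bits are $s$, $t$, the binary digits $o_1,\dots,o_d$ of $p$, where $d=\lceil\log(2k+1)\rceil$, and a bit $e$. The next input bit is chosen by $\forall$ if $e=1$ and by $\exists$ otherwise. The players enter their moves bitwise, and an illegal code is read as a fixed legal move. Input bits that are not needed belong to $\exists$ and are ignored. At tick $0$ there is a single content, which is appended to the queue, and the controller begins by copying it to all registers.

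\begin{lem}\label{lem:encode}
Suppose that a register game has a controller with $\ell$ state bits whose formulas $y_i$ have total length $L$. There is a clean, guarded sequent $\Gamma$ of length at most $r+O(k+\ell+L)$, with a parity map of index $k$, such that the following hold.
\begin{enumerate}
\item If $\forall$ wins the game, then $\Gamma$ is unsatisfiable.
\item A closed tableau for $\Gamma$ yields a winning strategy for $\forall$ whose behaviour from any tick onwards depends only on a tableau node and the configuration at that tick.
\end{enumerate}
\end{lem}
\begin{proof}
Use the state bits and $c$ as propositional variables. Define $D=D_\varepsilon$ by
\[
D_w=(\bar o_j\lor D_{w1})\land(o_j\lor D_{w0})\qquad\text{for }|w|=j-1<d .
\]
For $|w|=d$, let $D_w=X_p$ if $w$ codes $p\le2k$, and $D_w=X_0$ otherwise. Let $\eta_p$ be $\mu$ for odd $p$ and $\nu$ for even $p$. Put
\begin{align*}
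G&=\nu Y.\bigl((s\lor D)\land(t\lor\Box Y)\bigr),\\
H&=(\bar s\lor D)\land(\bar t\lor\Box G),\\
F&=\eta_{2k}X_{2k}.\cdots\eta_0X_0.\,\Box^rH,\\
R&=\nu Z.\Bigl(\Box Z\land\bigwedge_{i}\bigl((\bar y_i\lor\Box x_i)\land(y_i\lor\Box\bar x_i)\bigr)\\
&\qquad\qquad{}\land\bigl(\bar e\lor(\Diamond c\land\Diamond\bar c)\bigr)\land\bigl(e\lor(\Diamond c\lor\Diamond\bar c)\bigr)\Bigr).
\end{align*}
Let $\Gamma=\{I,R,F\}$, where $I$ is the conjunction of literals describing the initial configuration. The length bound is immediate. Give the binder of $X_p$ priority $p$, and those of $Y$ and $Z$ priority $0$. We use the same names for subformulas and their instances in the closure.

The formulas $H,\Box H,\dots,\Box^{r-1}H$ represent the queue from front to back, $G$ represents the buffer, and $F$ represents the initial content. Suppose that every disjunction $\theta\lor B$ in $F$, where $\theta$ is a literal, is resolved to $\theta$ if $\theta$ holds in the current configuration, and to $B$ otherwise. Then $D$ leads through $X_p,\dots,X_0$ to $\Box^rH$, with largest priority $p$. Consequently the infinite $\to$-sequences from $F$ follow exactly the threads of the queue and buffer, with one modal step per tick. At every tick after the first they have the same largest priority as the thread.

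(1) Suppose that $\Gamma$ holds at a state of a Kripke model. Then $R$ holds at all reachable states. So every reachable state has a successor, every successor carries the controller's next state, and both values of $c$ occur among the successors when $e=1$. Hence some path from the given state spells out a play that follows the winning strategy of $\forall$. In the model-checking game for $F$, he follows a winning thread along this path. Player $\exists$ can leave the thread only by moving to a false literal. So $F$ is false, a contradiction.

(2) Player $\forall$ walks through the tableau from its root while playing. At the start of a tick with $e=0$, he first obtains the next input bit from $\exists$. He then follows the tableau until he has passed a modal rule, resolving disjunctions as follows.
\begin{itemize}
\item At a propositional disjunction he takes the first disjunct that is true in the current configuration.
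\item At $\theta\lor B$, with $\theta$ propositional and $B$ not, he takes $\theta$ if it is true and $B$ otherwise.
\item At $\Diamond c\lor\Diamond\bar c$, which occurs only when $e=0$, he takes the disjunct given by the bit of $\exists$.
\end{itemize}
The diamond used in the modal rule determines the next input bit. If $e=0$, only the diamond chosen by $\exists$ can be present. If $e=1$, this bit is his move.

By induction, all propositional formulas in the current sequent are true in the current configuration. Indeed, $\Box x_i$ can appear only when $y_i$ is true, and $\Box\bar x_i$ only when it is false. Moreover, no non-propositional formula in $\Cl(\Gamma)$ has its negation there. This is because each contains a modality, all diamonds have argument $c$ or $\bar c$, and no box does. So the walk never meets the axiom and is infinite.

The walk therefore has a bad trace. This trace starts at $F$ and passes through $\Box^rH$ infinitely often, so every tick ends. By the correspondence above, the trace follows a thread that is winning for $\forall$. The strategy uses only the current node and configuration.
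\end{proof}

\begin{thm}\label{thm:lower}
There is a constant $C$ such that the following holds for all large $n$ and all $1\le k\le n$. Some unsatisfiable, clean and guarded sequent of the modal $\mu$-calculus, of length at most $n$ and with a parity map of index $k$, has no closed tableau with fewer than
\[
\Bigl(\frac{nk}{C\log^2(2k)}\Bigr)^n
\]
nodes.
\end{thm}
\begin{proof}
Put $k'=\min(k,\lfloor n/\log n\rfloor)$ and $b=\lceil\log(2k')\rceil$. For $r=mb\le n$, the game $\mathcal H(m,b,k')$ has a controller with $\ell,L\le(\log n)^{O(1)}$. It consists of a counter modulo $r$ for the position of the queue, and a fixed Turing machine with $O(\log^2n)$ tape cells. The tape holds the parameters, a few register numbers and one vector. A permutation is entered as $r$ successive swaps, and the queue rotates while the machine computes. Each bit of the next state depends only on a bounded number of state bits and on an increment or comparison of $O(\log n)$-bit numbers, so it has a formula of polylogarithmic length.

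Take the largest multiple $r$ of $b$ for which the length bound of Lemma~\ref{lem:encode} is at most $n$. Then $n-r=O(n/\log n)$. The resulting sequent is unsatisfiable by Lemmas~\ref{lem:memory} and~\ref{lem:encode}. A closed tableau with $N$ nodes yields a winning strategy with at most $2^{\ell+1}N$ responses. Using $r!\ge(r/\mathrm e)^r$, $b!\le b^b$, $k'^{\,m}\le2^r$ and $b^m\le2^r$, we get
\[
2^{\ell+1}N\ \ge\ \frac{r!}{(b!)^m}\Bigl(\frac{k'^{\,b-1}}{b}\Bigr)^m\ \ge\ \Bigl(\frac{rk'}{11b}\Bigr)^r .
\]
The base is at most $n^2$, so replacing the exponent $r$ by $n$ changes the right-hand side by a factor $2^{O(n)}$. Finally, $r\geq n/2$, and both $b$ and $k/k'$ are $O(\log(2k))$.
\end{proof}

\begin{cor}
Uniformly for $1\le k\le n$, the worst-case size of a smallest closed tableau is $(nk)^{(1+o(1))n}$. Without a restriction on the index it is $n^{(2+o(1))n}$.
\end{cor}

Since there are only $2^n$ sequents over the closure, it also follows that tableau nodes cannot be identified with their labels, even for $k=1$. This possibility was left open in \cite[Section~4]{CKP}.

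\section{Complexity}

Let $\size(\Gamma)$ be the length of $\Gamma$ with each modal operator counted at the size of its code. Exponential tractability of $\Rules$ \cite[Section~6]{CKP} requires that instances of modal rules have codes of polynomial length whose applicability and conclusions can be decided in exponential time. The second half of the conjecture now follows.

\begin{cor}
If $\Rules$ is sound, complete and exponentially tractable, then solving $\game_\Gamma$ decides satisfiability of arbitrary sequents in exponential time.
\end{cor}
\begin{proof}
Represent closure formulas by their indices. Apply tractability to the modal formulas of a sequent, with their arguments replaced by distinct variables. This lists all rule applications and their tiles in exponential time. So $\game_\Gamma$ can be built in exponential time, and it has $O(nk)$ priorities. Parity games with at most $N$ positions and $\log N$ priorities are solvable in time polynomial in $N$~\cite{CJKLS}. Now apply Theorem~\ref{thm:main}.
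\end{proof}

The size bound gives a stronger result for nondeterministic time and for space.

\begin{cor}\label{cor:space}
Unsatisfiability in the modal $\mu$-calculus is decidable in nondeterministic time $2^{O(n\log n)}\size(\Gamma)^{O(1)}$, for all alternation depths. Hence satisfiability is decidable within the same bound on deterministic space.
\end{cor}
\begin{proof}
Guess a positional strategy for $\forall$ in the Rabin game of Theorem~\ref{thm:small}. There are $2^{O(n\log n)}$ trees and addresses, and a rule application has a description of polynomial length. The existence of a path violating all Rabin pairs can be tested in time polynomial in the size of the graph and the number of pairs~\cite{EL87}.
\end{proof}

The same proof applies to every sound and complete rule set whose applications have short codes from which their tiles can be computed in polynomial time, such as that of the monotone $\mu$-calculus.

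It is natural to ask whether deterministic time $2^{O(n\log n)}\size(\Gamma)^{O(1)}$ suffices for all such logics. Consider the modal $\mu$-calculus \emph{with tables}. Here $TW=\Pow(W)\times\{0,1\}^{\mathbb N}$. Besides $\Box$ and $\Diamond$, there is a nullary operator of size $2^j$ for each truth table $\{0,1\}^j\to\{0,1\}$, evaluated on the first $j$ bits. The rules are $(K)$ and, for each inconsistent set of tables, a rule with that premise and no conclusion. All applications can be checked in polynomial time, so Corollary~\ref{cor:space} holds for this logic. Solving $\game_\Gamma$ takes time $2^{O(n^2\log n)}\size(\Gamma)^{O(1)}$. Recall that ETH excludes deciding $3$-SAT with $N$ variables in time $2^{o(N)}$.

\begin{thm}
Under ETH, satisfiability in the modal $\mu$-calculus with tables is not decidable in time $2^{o(n^2\log n)}\size(\Gamma)^{O(1)}$.
\end{thm}
\begin{proof}
Let $\varphi$ be a $3$-CNF formula with $N$ variables. Let $k\ge2$ be the least power of two with $k^2\log k\ge N$. Take registers $a_0,\dots,a_k,d_1,\dots,d_k$. We impose constraints on $k$ linear orders $<_1,\dots,<_k$ of these registers, each constraint being a disjunction of atoms $z<_jz'$.

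First require $a_{g-1}<_ja_g$, $a_0<_jd_i$ and $d_i<_ja_k$ for all $g,i,j\in\{1,\dots,k\}$. In each order $<_j$, the register $d_i$ then lies in one of $k$ gaps. Assign at most $\log k$ variables of $\varphi$ to each pair $(i,j)$, and let the gap encode their values. A clause of $\varphi$ involves at most three pairs $(i,j)$. For each choice of gaps $g$ for these pairs that falsifies the clause, add the disjunction of the corresponding atoms $d_i<_ja_{g-1}$ and $a_g<_jd_i$. There are $k^{O(1)}$ constraints, and they are solvable iff $\varphi$ is satisfiable.

In each round of our register game, $\exists$ chooses a constraint and $\forall$ chooses one of its atoms $z<_jz'$. Then $z$ is marked $2j-1$ and $z'$ is marked $2j$.

If the constraints have a solution, $\forall$ always chooses true atoms. Let $j$ be the largest index used infinitely often, and let $z$ be the $<_j$-least register marked $2j-1$ infinitely often. Then $z$ is marked $2j$ only finitely often, so he wins. Conversely, suppose that he wins. His objective is a Rabin condition, so he can fix one atom for each constraint~\cite{EJ99}. If the chosen atoms for some $j$ contained a cycle, $\exists$ would win by repeating the constraints on that cycle. So they extend to linear orders solving the constraints.

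This game has a controller with $\ell=O(\log k)$ state bits. By Lemma~\ref{lem:encode} and Theorem~\ref{thm:main}, the associated sequent is unsatisfiable iff $\varphi$ is satisfiable. Replace the variables $x_i,c$ and the formulas $y_i$, as well as their negations, by truth tables on $\ell+1$ bits. This preserves satisfiability. The new sequent can be computed in polynomial time and has closure size $n=O(k)$. Since $k^2\log k=O(N)$, an algorithm as in the statement would decide $\varphi$ in time $2^{o(N)}$.
\end{proof}

\section{Conclusions}

The tableau calculus of~\cite{CKP}, with priorities counted at unfoldings, is sound and complete for the full coalgebraic $\mu$-calculus, and its game gives the conjectured \textsc{Exptime} procedure. Every unsatisfiable sequent has a closed tableau with $(O(nk))^n$ nodes, and the modal $\mu$-calculus already requires $(nk)^{(1-o(1))n}$.

Two gaps remain. For fixed $k$ our size bounds differ by a factor $2^{O(n)}$, but for growing $k$ there is an additional factor $(\log k)^{O(n)}$. Also, the conditional lower bound on time uses modal operators with long descriptions. It does not settle whether satisfiability in the plain modal $\mu$-calculus can be decided in deterministic time $2^{O(n\log n)}$ for unbounded alternation depth.

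\end{document}
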